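\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,hmargin=26mm,vmargin=25mm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathsf D}
\newcommand{\Ct}{\mathscr C}
\newcommand{\Ht}{\mathcal H}
\newcommand{\ind}{\mathbf 1}
\DeclareMathOperator{\hDim}{Dim_H}

\title[Projections and macroscopic intermediate dimensions]
{A short proof of the projection theorem for macroscopic intermediate dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li and Xi showed that the lower and upper macroscopic intermediate dimensions of almost every orthogonal projection of an unbounded Borel set are given by capacity profiles, simultaneously for all $\theta\in[0,1]$. We give a short proof of this theorem. It rests on two inequalities at a fixed scale, both uniform in $\theta\in[0,1]$. One is a first-moment bound for a cover by dyadic cubes, and the other follows from one application of the Cauchy--Schwarz inequality to all shells together. The only result quoted is the classical small-ball estimate on the Grassmannian. The proof applies to arbitrary subsets of $\R^d$.
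\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

The Hausdorff dimension of a typical orthogonal projection of a Borel set was determined by Marstrand \cite{Marstrand} in the plane and by Mattila \cite{Mattila75} in general. Kaufman \cite{Kaufman} found the proof by energies. For box and packing dimensions the typical value is a dimension profile \cite{FH,Falconer}. Burrell, Falconer and Fraser \cite{BFF} showed that this is also the case for the intermediate dimensions of \cite{FFK}.

At large scales, the role of Hausdorff dimension is played by the macroscopic dimension of Barlow and Taylor \cite{BT}, whose behaviour under planar projections was described by Daw and Seuret \cite{DS}. Li, Xi and Zhang \cite{LXZ} introduced large-scale intermediate dimensions. Li and Xi \cite{LX} then modified the definition and proved a projection theorem for the resulting macroscopic intermediate dimensions. Our purpose is to give a simpler proof of that theorem.

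We recall the definitions from \cite{LX}. Balls are open, and $S_n=B(0,2^n)\setminus B(0,2^{n-1})$, $n\ge1$, is the $n$-th shell of the Euclidean space under consideration. Let $N\ge1$ be an integer and $0\le\theta\le1$. For $n\ge N$, a ball is \emph{admissible} for $S_n$ at scale $N$ if its centre is in $S_n$ and its radius is in $[1,2^{n-N\theta}]$. For $s\ge0$ put
\[
 \Ht_N^{s,\theta}(E)=\sum_{n\ge N}\inf\sum_i\Bigl(\frac{r_i}{2^n}\Bigr)^s,
\]
where the $n$-th infimum is over covers of $E\cap S_n$ by admissible balls $B(x_i,r_i)$. For a sequence $(a_N)$ in $[0,\infty]$, write
\[
 \rho^-(a_N)=\liminf_{N\to\infty}\frac{\log_2a_N}{N},\qquad
 \rho^+(a_N)=\limsup_{N\to\infty}\frac{\log_2a_N}{N}.
\]
The \emph{lower} and \emph{upper macroscopic intermediate dimensions} of $E$ are
\[
 \D^\pm_\theta(E)=\inf\bigl\{s\ge0:\rho^\pm\bigl(\Ht_N^{s,\theta}(E)\bigr)\le0\bigr\}.
\]

Let $m\in\{1,\ldots,d\}$, $0<s<m$ and $R\ge1$. The kernel of \cite{LX} can be written as
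\begin{equation}\label{eq:kernel}
 K_R^{s,m}(z)=\min\bigl\{1,\ |z|^{-s},\ R^{m-s}|z|^{-m}\bigr\}.
\end{equation}
The capacity of a nonempty bounded set $A\subset\R^d$ is given by
\[
 \frac1{C_R^{s,m}(A)}=\inf_\mu\iint K_R^{s,m}(x-y)\,d\mu(x)\,d\mu(y),
\]
where $\mu$ runs over the finitely supported probability measures on $A$. It is positive and finite. The empty set has capacity zero. The \emph{lower} and \emph{upper profiles} $\D^{\pm,m}_\theta(E)$ of $E\subset\R^d$ are defined by
\begin{gather*}
 \Ct_N^{s,\theta,m}(E)=\sum_{n\ge N}2^{-ns}\,C^{s,m}_{2^{n-N\theta}}(E\cap S_n),\\
 \D^{\pm,m}_\theta(E)=\inf\Bigl(\bigl\{s\in(0,m):
 \rho^\pm\bigl(\Ct_N^{s,\theta,m}(E)\bigr)\le0\bigr\}\cup\{m\}\Bigr).
\end{gather*}

Denote by $\gamma=\gamma_{d,m}$ the invariant probability measure on the Grassmannian $G(d,m)$, and by $P_V$ the orthogonal projection onto $V\in G(d,m)$. The dimensions of $P_VE$ are computed with the shells of $V$.

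\begin{theorem}\label{thm:main}
Let $E\subset\R^d$ and $m\in\{1,\ldots,d\}$. For $\gamma_{d,m}$-almost every $V\in G(d,m)$,
\[
 \D^-_\theta(P_VE)=\D^{-,m}_\theta(E)\quad\text{and}\quad
 \D^+_\theta(P_VE)=\D^{+,m}_\theta(E)\qquad\text{for all }\theta\in[0,1].
\]
\end{theorem}

For $E$ unbounded and Borel and $m<d$, this is \cite[Theorem~1.1]{LX}. The case $m=d$, in which $P_V$ is the identity, appears for Borel sets in \cite[Proposition~3.5]{LX}.

In this notation the macroscopic Hausdorff dimension is $\hDim E=\inf\{s\ge0:\Ht_1^{s,0}(E)<\infty\}$. The parameter $\theta=0$ gives the next statement. For Borel sets it is due to Daw and Seuret \cite[Theorem~2.8]{DS} when $d=2$, and to Li and Xi \cite{LX} in general.

\begin{corollary}\label{cor:endpoint}
Let $E\subset\R^d$ and $m\in\{1,\ldots,d\}$. Then $\hDim(P_VE)=\min\{\hDim E,m\}$ for $\gamma_{d,m}$-almost every $V$.
\end{corollary}

The difficulty in Theorem~\ref{thm:main} is that a projection may move a ball from a distant shell to one near the origin, where it is more expensive to cover. For the upper estimate, \cite{LX} builds mixed covers from equilibrium measures, removes a set of bad subspaces, and bounds fractional moments over each target shell. For the lower estimate, it divides the source shells into good and bad ones and follows each good shell through a window of target shells. The case $\theta=0$ invokes the energy theorem of \cite{DS}, and the common exceptional set comes from two continuity theorems.

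These steps are replaced here by the following observations.
\begin{enumerate}
\item The set function $\min\{1,\Ht_N^{t,\theta}\}$ is subadditive, and its value on $B(y,r)$ is bounded by a combination of two powers of $r/|y|$ with exponents less than $m$. Such powers are integrable over $G(d,m)$, so a first moment suffices. Frostman's construction, with this bound as the gauge, provides the cover.
\item The cost of a ball of radius $r$ in the $j$-th target shell is comparable to $\sum_{n\ge j}(r/2^n)^s$. It therefore pays for all source shells that can project into it, and no selection of shells is needed.
\item Monotonicity in $\theta$ is enough to obtain a common exceptional set.
\end{enumerate}

Several ingredients are taken from earlier work. From \cite{LX} we keep the gap between two exponents, the subdivision of large balls after projection, the weighting of shells by capacity, and a shift of the scale $N$ by $o(N)$. The lower estimate is an instance of Kaufman's method. It uses the truncated kernel of \cite[Section~5]{BFF} and a weighted sum of shell energies as in \cite{DS}. Lemma~\ref{lem:cover} is a finite form of the classical Frostman lemma; compare \cite[Theorem~8.8]{Mattila} and \cite[Proposition~2.3]{FFK}.

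We write $f\lesssim g$ if $f\le Cg$ with $C$ depending only on $d$, $m$ and the exponents $a,s,t$ in use. We treat $\gamma$ as an outer measure. Thus Markov's inequality and the Borel--Cantelli lemma can be applied below without checking that $V\mapsto\Ht_N^{s,\theta}(P_VE)$ is measurable.

Section~\ref{sec:basic} contains the elementary facts and the covering lemma. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, and Corollary~\ref{cor:endpoint} in Section~\ref{sec:endpoint}.

\section{Basic properties and a capacity estimate}\label{sec:basic}

\subsection{Consequences of the definitions}
Let $0<u\le r$. In an $m$-dimensional Euclidean space,
\begin{equation}\label{eq:net}
 \begin{gathered}
 \text{every subset $F$ of a ball of radius $r$ is covered by}\\
 \text{at most $(3r/u)^m$ balls of radius $u$ centred in $F$.}
 \end{gathered}
\end{equation}
To see this, take a maximal $u$-separated subset of $F$ and compare volumes.

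\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item[(i)] $\Ht_N^{s,\theta}$ is monotone, countably subadditive, and nonincreasing in $s$.
\item[(ii)] $\D^\pm_\theta(E)$ and $\D^{\pm,m}_\theta(E)$ are nondecreasing in $\theta$.
\item[(iii)] $\D^\pm_\theta(F)\le m$ whenever $F\subset V\in G(d,m)$.
\item[(iv)] Each of $\Ht_N^{s,0}(E)$ and $\Ct_N^{s,0,m}(E)$ either tends to $0$ as $N\to\infty$ or is infinite for every $N$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), take unions of covers and note that $r_i/2^n\le1$. For (ii), a larger $\theta$ gives fewer admissible balls and a smaller kernel. By \eqref{eq:net} with $u=1$, we have $\Ht_N^{s,\theta}(F)\le3^m\sum_{n\ge1}2^{n(m-s)}$. This is finite for $s>m$, which gives (iii). The sequences in (iv) are the tails of fixed series with finite nonnegative terms.
\end{proof}

\subsection{Dyadic covers and capacities}
By a \emph{cube} we mean a half-open dyadic cube $Q\subset\R^d$ with side length $\ell_Q\in\{1,2,4,\ldots\}$. We write $K_R^{s,m}(r)$ for the value of the kernel at $|z|=r$.

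\begin{lemma}\label{lem:cover}
Let $A\subset\R^d$ be bounded and nonempty, $R\ge1$ and $0<s<m$. Let $h:[1,\infty)\to(0,\infty)$ tend to infinity. Then $A$ is covered by a finite family $\mathcal Q$ of cubes, each meeting $A$, with
\[
 \sum_{Q\in\mathcal Q}h(\ell_Q)\le5^d\,C_R^{s,m}(A)\sum_{k\ge0}h(2^k)K_R^{s,m}(2^k).
\]
\end{lemma}
\begin{proof}
Form a finite set $F$ by choosing one point of $A$ in each unit cube that meets $A$. The measures $\mu$ on $F$ with $\mu(Q)\le h(\ell_Q)$ for all cubes $Q$ form a nonempty compact subset of $\R^F$. Choose one of maximal mass, and call $Q$ \emph{full} if $\mu(Q)=h(\ell_Q)$.

Since $h\to\infty$, all sufficiently large cubes satisfy $\mu(Q)\le h(\ell_Q)-1$. Each $x\in F$ thus lies in a full cube, as otherwise we could add a little mass at $x$. Let $\mathcal Q$ consist of the maximal full cubes. These are disjoint, meet $F$ and cover $F$. Hence they cover $A$, and $\sum_{Q\in\mathcal Q}h(\ell_Q)=\mu(F)>0$.

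The kernel is nonincreasing in $|z|$ and constant on $|z|\le1$, and a ball of radius $2^{k+1}$ meets at most $5^d$ cubes of side $2^k$. So for every $x$,
\[
 \int K_R^{s,m}(x-y)\,d\mu(y)
 \le\sum_{k\ge0}K_R^{s,m}(2^k)\,\mu\bigl(B(x,2^{k+1})\bigr)
 \le5^d\sum_{k\ge0}h(2^k)K_R^{s,m}(2^k).
\]
By the definition of capacity, the average of the left side with respect to $\mu/\mu(F)$ is at least $\mu(F)/C_R^{s,m}(A)$.
\end{proof}

We shall take $h$ to be a sum of two powers. For $s<a<m$, summing geometric series gives
\begin{equation}\label{eq:geometric}
 \sum_{k\ge0}2^{ka}K_R^{s,m}(2^k)
 =\sum_{1\le2^k\le R}2^{k(a-s)}+R^{m-s}\sum_{2^k>R}2^{k(a-m)}
 \lesssim R^{a-s}.
\end{equation}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Fix $E\subset\R^d$ and $m\in\{1,\ldots,d\}$. When $N$, $\theta$ and $s$ are given, we abbreviate
\[
 \delta=2^{-N\theta},\qquad R_n=\delta2^n,\qquad A_n=E\cap S_n,\qquad
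 c_n=2^{-ns}C_{R_n}^{s,m}(A_n),
\]
so that $\Ct_N^{s,\theta,m}(E)=\sum_{n\ge N}c_n$.

\subsection{Grassmannian estimates}
The small-ball estimate \cite[Lemma~3.11]{Mattila}, which is trivial for $m=d$, states that
\begin{equation}\label{eq:small-ball}
 \gamma\{V:|P_Vz|\le u\}\lesssim(u/|z|)^m\qquad(z\ne0,\ u>0).
\end{equation}
For $0<a<m$ it implies
\begin{equation}\label{eq:moments}
 \int_{\{|P_Vz|\le u\}}|P_Vz|^{-a}\,d\gamma(V)\lesssim u^{m-a}|z|^{-m},
 \qquad
 \int|P_Vz|^{-a}\,d\gamma(V)\lesssim|z|^{-a}.
\end{equation}
Indeed, $P_Vz\ne0$ almost everywhere, and the first bound follows by summing over the sets $\{2^{-k-1}u<|P_Vz|\le2^{-k}u\}$, $k\ge0$. The second is the case $u=|z|$.

\subsection{The upper estimate}

\begin{proposition}\label{prop:upper}
For $0<s<t<m$, $0\le\theta\le1$ and $N\ge1$,
\[
 \gamma\bigl\{V:\Ht_N^{t,\theta}(P_VE)\ge1\bigr\}
 \lesssim2^{-N\theta(t-s)/2}\,\Ct_N^{s,\theta,m}(E).
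\]
\end{proposition}
\begin{proof}
Put $\varepsilon=(t-s)/2$ and $q=m-\varepsilon$, so that $t,q\in(s,m)$. Define
\[
 g(\xi)=\xi^t+\delta^{t-m}\xi^q\qquad(0<\xi\le\infty).
\]
We claim that every ball $B(y,r)$ of $V$ with $r\ge1$ satisfies
\begin{equation}\label{eq:one-ball}
 \min\bigl\{1,\Ht_N^{t,\theta}(B(y,r))\bigr\}\lesssim g(r/|y|).
\end{equation}
Let $\xi=r/|y|$. If $\xi>1/2$, then $g(\xi)\ge2^{-t}$ and the claim holds. Otherwise the ball lies in $\{w:|y|/2<|w|<3|y|/2\}$. It then meets at most three shells $S_j$, and $r/2^j\le2\xi$ for each of them. For such a $j\ge N$, use \eqref{eq:net} to cover $B(y,r)\cap S_j$ by admissible balls of radius $u=\min\{r,\delta2^j\}$. The cost is at most
\[
 \Bigl(\frac{3r}u\Bigr)^m\Bigl(\frac u{2^j}\Bigr)^t
 \lesssim\xi^t+\delta^{t-m}\xi^m\le g(\xi),
\]
where the two terms correspond to the two possible values of $u$. This proves \eqref{eq:one-ball}.

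For each $n\ge N$ with $A_n\ne\varnothing$, apply Lemma~\ref{lem:cover} with $R=R_n$ and $h(\ell)=g(\ell/2^n)$. By \eqref{eq:geometric}, the resulting cover $\mathcal Q_n$ of $A_n$ satisfies
\begin{equation}\label{eq:cover-cost}
 \begin{split}
 \sum_{Q\in\mathcal Q_n}g(\ell_Q/2^n)
 &\lesssim C_{R_n}^{s,m}(A_n)\bigl(2^{-nt}R_n^{t-s}+\delta^{t-m}2^{-nq}R_n^{q-s}\bigr)\\
 &=c_n(\delta^{2\varepsilon}+\delta^\varepsilon)\le2\delta^\varepsilon c_n.
 \end{split}
\end{equation}
Let $\mathcal Q_n=\varnothing$ if $A_n=\varnothing$. For $Q\in\mathcal Q_n$ choose $x_{n,Q}\in Q\cap A_n$. Then $P_VQ\subset B(P_Vx_{n,Q},\sqrt d\,\ell_Q)$. As $\min\{1,\Ht_N^{t,\theta}\}$ is countably subadditive, \eqref{eq:one-ball} gives, for every $V$,
\[
 \min\bigl\{1,\Ht_N^{t,\theta}(P_VE)\bigr\}
 \lesssim\sum_{n\ge N}\sum_{Q\in\mathcal Q_n}g\Bigl(\frac{\ell_Q}{|P_Vx_{n,Q}|}\Bigr).
\]
The right side is a Borel function of $V$. Since $|x_{n,Q}|\ge2^{n-1}$, the second bound in \eqref{eq:moments} shows that the term indexed by $(n,Q)$ has integral $\lesssim g(\ell_Q/2^n)$. By \eqref{eq:cover-cost}, the whole sum has integral $\lesssim\delta^\varepsilon\sum_{n\ge N}c_n$. Now apply Markov's inequality.
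\end{proof}

Fix $\theta\in[0,1]$ and a sign. We deduce that
\begin{equation}\label{eq:upper}
 \D^\pm_\theta(P_VE)\le\D^{\pm,m}_\theta(E)\quad\text{for almost every }V.
\end{equation}
By Lemma~\ref{lem:basic}(iii), it is enough to prove $\D^\pm_\theta(P_VE)\le t$ almost everywhere for each rational $t$ with $\D^{\pm,m}_\theta(E)<t<m$. Choose $s\in(0,t)$ with $\rho^\pm(\Ct_N^{s,\theta,m}(E))\le0$.

If $\theta>0$, then $\Ct_N^{s,\theta,m}(E)\le2^{N\theta(t-s)/4}$ for all $N$ in an infinite set $\mathcal N$, which is cofinite when the sign is $+$. By Proposition~\ref{prop:upper} and the Borel--Cantelli lemma, almost every $V$ satisfies $\Ht_N^{t,\theta}(P_VE)<1$ for all large $N\in\mathcal N$. For these $V$ we have $\D^\pm_\theta(P_VE)\le t$.

If $\theta=0$, Lemma~\ref{lem:basic}(iv) shows that $\Ct_N^{s,0,m}(E)\to0$, and that any $V$ with $\D^\pm_0(P_VE)>t$ has $\Ht_N^{t,0}(P_VE)=\infty$ for every $N$. Letting $N\to\infty$ in Proposition~\ref{prop:upper}, we see that these $V$ form a null set. This proves \eqref{eq:upper}.

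\subsection{The lower estimate}

\begin{proposition}\label{prop:lower}
Let $0<s<m$, $0\le\theta\le1$ and $0<\tau<\infty$, and let $0\le L<N$ be integers. If $0<\Ct_N^{s,\theta,m}(E)\le\infty$, then
\[
 \gamma\bigl\{V:\Ht_{N-L}^{s,\theta}(P_VE)\le\tau\bigr\}
 \lesssim2^{-mL}+\frac{2^{mL}\,\tau}{\Ct_N^{s,\theta,m}(E)}.
\]
\end{proposition}
\begin{proof}
Let $I$ be a nonempty finite set of indices $n\ge N$ with $A_n\ne\varnothing$, and put $c=\sum_{n\in I}c_n$. For $n\in I$, take a finitely supported probability measure on $A_n$ whose $K_{R_n}^{s,m}$-energy is at most $2/C_{R_n}^{s,m}(A_n)$, and multiply it by $c_n/c$ to obtain $\mu_n$. Then $\mu=\sum_{n\in I}\mu_n$ is a probability measure, and
\begin{equation}\label{eq:energy}
 \sum_{n\in I}2^{ns}\iint K_{R_n}^{s,m}(x-y)\,d\mu_n(x)\,d\mu_n(y)
 \le\sum_{n\in I}\frac{c_n^2}{c^2}\cdot\frac2{c_n}=\frac2c.
\end{equation}
Put $k_n(v)=\max\{1,|v|\}^{-s}\,\ind_{\{|v|\le2^{L+1}R_n\}}$, and define the Borel functions
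\begin{align*}
 Z(V)&=\mu\{x:|P_Vx|<2^{N-L}\},\\
 J(V)&=\sum_{n\in I}2^{ns}\iint k_n(P_Vx-P_Vy)\,d\mu_n(x)\,d\mu_n(y).
\end{align*}
The inequality $k_n\le1$ and the two bounds in \eqref{eq:moments} give
\[
 \int k_n(P_Vz)\,d\gamma(V)
 \lesssim\min\bigl\{1,\ |z|^{-s},\ (2^{L+1}R_n)^{m-s}|z|^{-m}\bigr\}
 \lesssim2^{mL}K_{R_n}^{s,m}(z).
\]
Every atom $x$ of $\mu$ has $|x|\ge2^{N-1}$. Hence \eqref{eq:small-ball} and \eqref{eq:energy} yield
\begin{equation}\label{eq:means}
 \int Z\,d\gamma\lesssim2^{-mL},\qquad\int J\,d\gamma\lesssim2^{mL}/c.
\end{equation}

Suppose that $\Ht_{N-L}^{s,\theta}(P_VE)\le\tau$ and $Z(V)\le1/2$. Cover each set $P_VE\cap S_j$, $j\ge N-L$, by balls admissible at scale $N-L$, with total cost at most $2\tau$. List all these balls as $B_i$, where $B_i$ has radius $r_i$ and belongs to the cover of the shell $S_{j_i}$. Thus $\sum_i(r_i/2^{j_i})^s\le2\tau$.

Assign each atom $x$ of $\mu$ with $|P_Vx|\ge2^{N-L}$ to one index $i$ such that $P_Vx\in B_i\cap S_{j_i}$. Let $p_{i,n}$ be the $\mu_n$-mass assigned to $i$. These masses sum to $1-Z(V)\ge1/2$, and $p_{i,n}=0$ for $n<j_i$ because $|P_Vx|\le|x|$. If $n\ge j_i$ and $x,y$ are assigned to $i$, then
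\[
 |P_Vx-P_Vy|\le2r_i\le2^{j_i+1-(N-L)\theta}\le2^{L+1}R_n,
\]
so $k_n(P_Vx-P_Vy)\ge(2r_i)^{-s}$. Summing over the pairs $(i,n)$ with $n\in I$ and $n\ge j_i$, we obtain from the Cauchy--Schwarz inequality
\begin{align*}
 \frac14\le\Bigl(\sum_{i,n}p_{i,n}\Bigr)^2
 &\le\sum_{i,n}\Bigl(\frac{2r_i}{2^n}\Bigr)^s\cdot\sum_{i,n}2^{ns}(2r_i)^{-s}p_{i,n}^2\\
 &\lesssim\sum_i\Bigl(\frac{r_i}{2^{j_i}}\Bigr)^s\cdot J(V)\le2\tau J(V).
\end{align*}

We have shown that $\Ht_{N-L}^{s,\theta}(P_VE)\le\tau$ implies $Z(V)>1/2$ or $J(V)\gtrsim1/\tau$. By \eqref{eq:means} and Markov's inequality, such $V$ form a set of measure $\lesssim2^{-mL}+2^{mL}\tau/c$. The constant does not depend on $I$, so we may let $c$ increase to $\Ct_N^{s,\theta,m}(E)$.
\end{proof}

Again fix $\theta\in[0,1]$ and a sign, and let $s$ be rational with $0<s<\D^{\pm,m}_\theta(E)$. Then $\rho^\pm(\Ct_N^{s,\theta,m}(E))>0$. So there is $b>0$ such that $\Ct_N^{s,\theta,m}(E)\ge2^{2bN}$ for all $N$ in an infinite set $\mathcal N\subset\{2,3,\ldots\}$, which is cofinite when the sign is $-$. Apply Proposition~\ref{prop:lower} with $L=\lfloor\sqrt N\rfloor$ and $\tau=2^{bN}$. The bounds $2^{-mL}+2^{mL-bN}$ are summable in $N$. Hence, for almost every $V$ and all large $N\in\mathcal N$,
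\[
 \Ht_{N-\lfloor\sqrt N\rfloor}^{s,\theta}(P_VE)>2^{bN}.
\]
The sequence $N-\lfloor\sqrt N\rfloor$ tends to infinity in steps of $0$ or $1$, so it takes every large integer value. For either sign it follows that $\rho^\pm(\Ht_N^{s,\theta}(P_VE))\ge b$, and Lemma~\ref{lem:basic}(i) gives $\D^\pm_\theta(P_VE)\ge s$. Therefore
\begin{equation}\label{eq:lower}
 \D^\pm_\theta(P_VE)\ge\D^{\pm,m}_\theta(E)\quad\text{for almost every }V.
\end{equation}

\subsection{A common exceptional set}
Let $\Theta\subset[0,1]$ consist of the rational parameters and the discontinuity points of the two functions $\theta\mapsto\D^{\pm,m}_\theta(E)$. This set does not depend on $V$, and it is countable by Lemma~\ref{lem:basic}(ii). By \eqref{eq:upper} and \eqref{eq:lower}, almost every $V$ satisfies both identities of the theorem for all $\theta\in\Theta$. Fix such a $V$, and let $\theta\in[0,1]\setminus\Theta$. For rationals $0\le\alpha<\theta<\beta\le1$, monotonicity gives
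\[
 \D^{\pm,m}_\alpha(E)=\D^\pm_\alpha(P_VE)\le\D^\pm_\theta(P_VE)
 \le\D^\pm_\beta(P_VE)=\D^{\pm,m}_\beta(E).
\]
As $\alpha,\beta\to\theta$, both outer terms tend to $\D^{\pm,m}_\theta(E)$. This completes the proof of Theorem~\ref{thm:main}.\qed

\section{Application to macroscopic Hausdorff dimension}\label{sec:endpoint}

\begin{proof}[Proof of Corollary~\ref{cor:endpoint}]
Lemma~\ref{lem:basic}(iv) shows that $\D^+_0=\hDim$. For $0<s<m$ and $|z|\le2^{n+1}$, formula \eqref{eq:kernel} gives
\[
 K_{2^n}^{s,d}(z)\le K_{2^n}^{s,m}(z)\le2^dK_{2^n}^{s,d}(z).
\]
Thus $\Ct_N^{s,0,m}(E)$ and $\Ct_N^{s,0,d}(E)$ are comparable for $0<s<m$, and so $\D^{+,m}_0(E)=\min\{\D^{+,d}_0(E),m\}$. Theorem~\ref{thm:main} for $G(d,d)$ gives $\D^{+,d}_0(E)=\hDim E$. The same theorem for $G(d,m)$ now gives the result.
\end{proof}

\end{document}
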